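\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\tF}{{\tilde F}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tS}{{\tilde S}}
\newcommand{\tU}{{\tilde U}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\fp}{\mathbf F_p}
\newcommand{\mic}{\mathit{MIC}}
\newcommand{\hig}{\mathit{HIG}}
\newcommand{\DR}{\mathit{DR}}
\newcommand{\dec}{\mathrm{dec}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}

\title{The Cartier Transform by Jordan Decomposition}
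\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in its original generality, of the theorem of
Ogus and Vologodsky that a lifting modulo $p^2$ identifies connections
with Higgs modules over the divided power completion of the cotangent
bundle. In invertible coordinates the Higgs module is the generalized
kernel of the logarithmic derivatives. The same observation proves the
comparison of de Rham and Higgs cohomology.
\end{abstract}

\tableofcontents

\section*{Introduction}

On a smooth projective variety over $\mathbf C$, Simpson's
correspondence~\cite{Si} attaches a Higgs bundle to each semisimple
flat bundle and identifies their cohomologies. For the trivial bundle
this is the Hodge decomposition. Deligne and Illusie~\cite{DI} found a
counterpart of that decomposition in characteristic $p$, and Ogus and
Vologodsky~\cite{OV} a counterpart of the whole correspondence.

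Let $X/S$ be smooth in characteristic $p$, with relative Frobenius
$F\colon X\to X'$. Let $R$ be the completed divided power algebra of
$T_{X'/S}$, and let $D^\gamma$ be the ring obtained from the ring of
PD-differential operators by extending scalars to $R$ along the
$p$-curvature. The main theorem of~\cite{OV}, Theorem~2.8, says that a
lifting of $X'/S$ modulo $p^2$ determines a splitting module $\cB$ for
$D^\gamma$. The resulting equivalence from $D^\gamma$-modules to
$R$-modules, the \emph{Cartier transform}, respects tensor products of
locally nilpotent objects, and a lifting of $F$ identifies the
$p$-curvature with minus the pullback of the Higgs field.

Several proofs are known. The original one combines the Azumaya
theorem of~\cite{BMR} with a computation of the $p$-curvature of the
crystal of Frobenius liftings. The most elementary one we know is that
of Lan, Sheng, and Zuo~\cite{LSZ}, for nilpotence exponent less than
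$p$ over a perfect field of odd characteristic. They modify a given
connection, show by means of three auxiliary connections that the
result has $p$-curvature zero, and apply Cartier descent. Other
approaches use a divided Frobenius~\cite{GLQ}, a morphism of
topoi~\cite{Oy}, or the de Rham stack~\cite{Te}.

Our purpose is to replace the local part of these arguments by one
identity. Choose coordinates $x_i$ which are \emph{units}, as one
always can locally. Put $\partial_i=x_i\,\partial/\partial x_i$, and
let $\xi_i$ be the corresponding vector field on $X'$. In $D^\gamma$
we have $\partial_i^p-\partial_i=\xi_i$ by definition, and $\xi_i^p=0$
because $\xi_i$ has divided powers. Therefore
$$(\partial_i+\xi_i)^p=\partial_i+\xi_i .$$
So on any $D^\gamma$-module $E$, the operator $\partial_i$ has a
Jordan decomposition, with eigenvalues in $\fp$ and nilpotent part
$-\xi_i$. The monomials $x^a$ permute the generalized eigenspaces
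transitively, whence
$$E=\bigoplus_{0\le a_i<p}x^aE_0,\qquad
  E_0=\bigcap_i\Ker(\partial_i^p).$$
The Cartier transform of $E$ is $E_0$, and its Higgs field is the
restriction of the connection.

The proof thus needs neither the Azumaya theorem, nor Cartier descent,
nor the Cartier operator, nor the formulas of Jacobson and Mochizuki
for computing $p$-curvatures. Beyond the definitions required to state
the theorem, it uses only the basic local properties of smooth
morphisms. It applies to every $p$, every base, and all sheaves of
modules.

The same decomposition exhibits the Higgs complex, locally, as a direct
summand of the de Rham complex with acyclic complement. This gives a
short proof of the filtered comparison theorem
\cite[Theorem~2.26(1)]{OV}, which contains the generalization of the
Deligne--Illusie decomposition to coefficients. It replaces the
spectral sequence computation of~\cite{OV}, which depends on the
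Cartier isomorphism and on~\cite{Og}, and it requires none of the
higher homotopies of~\cite{SZ}. We do not discuss the separate
``local'' transform, without divided powers, which
\cite[Theorems~2.11 and~2.26(2)]{OV} attach to a global lifting of $F$.

Much of the framework is borrowed. Lemma~\ref{lift.l}(1) is due to
Deligne and Illusie. Gluing by the exponential of their cocycle appears
in \cite[Remark~2.10 and \S4.2]{OV} and is the method of~\cite{LSZ}.
The intermediate complex of section~\ref{coh.s} is that of~\cite{OV}.
Decomposition by monomials is familiar from the proof of Cartier's
isomorphism (\cite[7.2]{Ka}, \cite{Bl}) and from the toric charts of
the $p$-adic Simpson correspondence~\cite{Fa}. For $p$-curvature zero,
our projector onto $E_0$ is the one in Katz's proof of Cartier descent
\cite[5.1]{Ka}. Stadnik~\cite{St} used Euler operators to split
differential operators on toric varieties over an \'etale cover of the
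cotangent bundle. What we add is the observation that over $R$ the
Jordan decomposition of these operators is available on every smooth
scheme, with no such cover, and suffices to prove both theorems.

Section~\ref{charts.s} prepares the coordinates and the liftings of
Frobenius. Section~\ref{cart.s} proves the main result,
Theorem~\ref{cart.t}, and checks that the splitting module is the one
defined in~\cite{OV}. Section~\ref{coh.s} treats cohomology.

\section{Coordinates and Frobenius liftings}\label{charts.s}

\subsection{Invertible coordinates}

Let $X/S$ be a smooth morphism of schemes in characteristic $p$, of
relative dimension $m$. Let $F\colon X\to X'$ be the relative Frobenius
and $\pi\colon X'\to X$ the projection. We identify the topological
spaces of $X$ and $X'$ and omit $F_*$ from the notation. Write
$\cO$, $\Omega^n$ for the functions and forms of $X/S$, and $\cO'$,
$\Omega'^n$, $T'$ for the functions, forms, and vector fields of
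$X'/S$. The subring $\cO'\subseteq\cO$ is generated by $\cO_S$ and
$p$th powers, so every $S$-derivation of $\cO$ kills it.

Near any point there are \'etale coordinates $x_1,\dots,x_m$ which are
units: start with any \'etale coordinates, and add $1$ to those which
vanish at the point. Given such \emph{invertible coordinates}, put
$$\omega_i=dx_i/x_i,\qquad \partial_i=x_i\,\partial/\partial x_i,\qquad
  \omega'_i=\pi^*\omega_i,\qquad \xi_i=\pi^*\partial_i .$$
The derivations $\partial_i$ commute. The $p$th iterate
$\partial_i^{(p)}$ equals $\partial_i$, since these two derivations
agree on the $x_j$. The monomials $x^a$ with $0\le a_i<p$ form a basis
of $\cO$ over $\cO'$, because this holds on affine space and relative
Frobenius commutes with \'etale base change. We identify this set of
exponents with $\fp^m$.

\subsection{Liftings of Frobenius}

Fix from now on a flat $\mathbf Z/p^2$-scheme $\tS$ with reduction $S$
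and a smooth lifting $\tX'/\tS$ of $X'/S$. A \emph{Frobenius lifting}
on an open set $U\subseteq X$ consists of a smooth lifting $\tU/\tS$
of $U$ and an $\tS$-morphism $\tF\colon\tU\to\tX'$ reducing to $F$.
Smooth liftings of $U$ exist locally, and any two are locally
isomorphic \cite[III, 4.1]{SGA1}. By flatness, multiplication by $p$
identifies $\cO$ with $p\cO_\tU$ and $\Omega^1$ with
$p\Omega^1_{\tU/\tS}$. Since $dF=0$, we can define
$$\zeta_\tF:=p^{-1}d\tF\ \in\ \cHom_{\cO'}(\Omega'^1,\Omega^1)
  =\Omega^1\otimes_{\cO'}T'.$$

\begin{lemma}\label{lift.l}
\leavevmode
\begin{enumerate}
\item Two Frobenius liftings $\tF,\tG$ on $U$ have a difference
$\tG-\tF$, a section of $\cO\otimes_{\cO'}T'$ over $U$. These
differences satisfy the cocycle condition, and
$\zeta_\tG-\zeta_\tF=d(\tG-\tF)$.
\item Given invertible coordinates, there is locally a Frobenius
lifting with $\zeta_\tF=\sum_i\omega_i\otimes\xi_i$.
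\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify the sources of $\tF$ and $\tG$ locally, by an isomorphism
of liftings. The ring homomorphisms $\tG^*$ and $\tF^*$ agree modulo
the square-zero ideal $(p)$. So $\tG^*-\tF^*=ph$ for a unique
$S$-derivation $h\colon\cO'\to\cO$, that is, a section of
$\cO\otimes T'$. In the same way, two identifications differ by $p$
times an $S$-derivation of $\cO$. Such a derivation kills $\cO'$, so
$h$ does not depend on the identification and is defined on all of
$U$. Put $\tG-\tF:=h$. The cocycle condition is clear, and applying
$p^{-1}d$ to $\tG^*-\tF^*=ph$ gives the formula.

(2) Locally choose $\tU$, lifts $\tilde x_i$ of the $x_i$, and lifts
$\tilde x'_i$ of the $\pi^*x_i$ to $\tX'$. The $\tilde x'_i$ are
\'etale coordinates, so $F$ has a unique lifting with
$\tF^*\tilde x'_i=\tilde x_i^{\,p}$. It pulls
$d\tilde x'_i/\tilde x'_i$ back to $p\,d\tilde x_i/\tilde x_i$.
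\end{proof}

By a \emph{chart} we mean an open set with invertible coordinates and
a Frobenius lifting as in (2). Charts cover $X$.

\section{Connections, weights, and the Cartier transform}\label{cart.s}

\subsection{Weights of a $D^\gamma$-module}

We first recall the categories involved. Let $D$ be the ring of
PD-differential operators of $X/S$. It is generated by functions and
vector fields, and its modules are the $\cO$-modules with integrable
connection \cite[4.8]{BO}. The $p$-curvature is the $\cO'$-linear map
$\psi$ from $T'$ to the center of $D$ with
$\psi(\pi^*\partial)=\partial^p-\partial^{(p)}$ \cite[5.2]{Ka}. Put
$$R=\prod_{n\ge0}\Gamma_nT',\qquad R_X=\cO\otimes_{\cO'}R,\qquad
  D^\gamma=D\otimes_{\Sym T'}R,$$
where $\Sym T'$ maps to $D$ through $\psi$. Let $\hig_\gamma$ and
$\mic_\gamma$ be the categories of all sheaves of modules over $R$ and
over $D^\gamma$. Thus an object of $\mic_\gamma$ is an $R_X$-module
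with an $R$-linear integrable connection such that $\psi(\xi)$ acts as
$\xi$ for all $\xi\in T'$. The \emph{Higgs field} $\theta$ of an
object of $\hig_\gamma$ is the action of $T'$.

An object is \emph{locally nilpotent} if each local section is locally
killed by some $R_{\ge n}:=\prod_{j\ge n}\Gamma_jT'$. Such objects form
tensor categories $\hig^\bullet_\gamma$ and $\mic^\bullet_\gamma$.
Tensor products are taken over $\cO'$ and $\cO$ respectively, the
connection follows the Leibniz rule, and $R$ acts through the
comultiplication
\begin{equation}\label{comult.e}
\xi^{[n]}\mapsto\sum_{i+j=n}\xi^{[i]}\otimes\xi^{[j]} .
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{weight.l}
Given invertible coordinates, put $s_i=\partial_i+\xi_i\in D^\gamma$.
For a $D^\gamma$-module $E$ and $a\in\fp^m$, let $E_a$ be the
$R$-submodule on which each $s_i$ acts as $a_i$. Then
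$$E=\bigoplus_aE_a\qquad\text{and}\qquad
  x^a\colon E_0\xrightarrow{\ \sim\ }E_a .$$
Consequently multiplication $\cO\otimes_{\cO'}E_0\to E$ is an
isomorphism.
\end{lemma}

\begin{proof}
In $D^\gamma$ the element $\xi_i$ is central,
$\partial_i^p-\partial_i=\xi_i$, and $\xi_i^p=p!\,\xi_i^{[p]}=0$. Hence
\begin{equation}\label{key.e}
s_i^p=\partial_i^p+\xi_i^p=\partial_i^p=s_i .
\end{equation}
The $s_i$ commute, and $t^p-t$ has distinct roots, all in $\fp$. So
$E$ is the direct sum of the joint eigensheaves $E_a$. The Leibniz
rule gives $s_ix^a=x^a(s_i+a_i)$, so the unit $x^a$ maps $E_0$
isomorphically onto $E_a$. Finally, the $x^a$ are a basis of $\cO$
over $\cO'$.
\end{proof}

We call $E_a$ the part of \emph{weight} $a$. The projection onto $E_0$
is the action of
$\epsilon:=\prod_i(1-s_i^{p-1})\in D^\gamma$.

\subsection{The splitting module}

Since $\cO$ is finite and locally free over $\cO'$, the ring $R_X$ is
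the completed divided power algebra of $\cO\otimes T'$. For
$h=\sum h_i\xi_i$ in $\cO\otimes T'$, put
$$\exp(h)=\sum_nh^{[n]}=\sum_Ih^I\xi^{[I]}\in R_X .$$
Then $\exp(h+h')=\exp(h)\exp(h')$ and $d\exp(h)=\exp(h)\,dh$, where
$d$ is extended $R$-linearly.

For each Frobenius lifting $\tF$, take the free $R_X$-module on one
symbol $b_\tF$ over its domain. Give it an $R$-linear connection, and
identify these modules on overlaps, by the rules
\begin{equation}\label{B.e}
\nabla b_\tF=-\zeta_\tF\,b_\tF,\qquad
b_\tG=\exp(-h)\,b_\tF\quad\text{where } h=\tG-\tF .
\end{equation}
By Lemma~\ref{lift.l}(1) the identifications satisfy the cocycle
condition. They are horizontal, because
$$\nabla\bigl(\exp(-h)b_\tF\bigr)=-(dh+\zeta_\tF)\exp(-h)b_\tF
  =-\zeta_\tG\exp(-h)b_\tF .$$
We obtain an invertible $R_X$-module $\cB$ on $X$ with an $R$-linear
connection.

On a chart write $b=b_\tF$. The $x^ab$ form an $R$-basis of $\cB$, in
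which the connection is diagonal:
\begin{equation}\label{diag.e}
\partial_i(x^ab)=(a_i-\xi_i)\,x^ab .
\end{equation}
These operators commute, and $(a_i-\xi_i)^p-(a_i-\xi_i)=\xi_i$. Hence
$\cB$ is a $D^\gamma$-module, and $\cB_a=R\,x^ab$.

\subsection{The Cartier transform}

Let $\iota$ be the involution of $R$ which is $(-1)^n$ on
$\Gamma_nT'$. Twisting a module by $\iota$ changes the sign of its
Higgs field. Parts (1)--(3) below are \cite[Theorem~2.8]{OV}.

\begin{theorem}\label{cart.t}
Let $X/S$ be smooth, with a lifting $\tX'/\tS$ of $X'/S$ modulo $p^2$.
\begin{enumerate}
\item The module $\cB$ splits $D^\gamma$: it is locally free of rank
$p^m$ over $R$, and $D^\gamma\to\cEnd_R(\cB)$ is an isomorphism.
\item The functors
$$C(E)=\iota^*\cHom_{D^\gamma}(\cB,E),\qquad
  C^{-1}(E')=\cB\otimes_R\iota^*E'$$
are quasi-inverse equivalences between $\mic_\gamma$ and
$\hig_\gamma$. They induce an equivalence of tensor categories between
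$\mic^\bullet_\gamma$ and $\hig^\bullet_\gamma$.
\item Let $(E',\theta)=C(E)$. Any Frobenius lifting $\tF$ induces, on
its domain, a natural isomorphism
$\eta_\tF\colon(E,\psi)\cong F^*(E',-\theta)$.
\item On a chart, evaluation at $b$ identifies $C(E)$ with $E_0$, and
the Higgs operator $\theta_i:=\theta_{\xi_i}$ with the restriction of
$\partial_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H(E)=\cHom_{D^\gamma}(\cB,E)$. On a chart, an $R_X$-linear map
$\cB\to E$ is given by the image $e$ of $b$. It is horizontal exactly
when $\partial_ie=-\xi_ie$ for all $i$. Thus $H(E)=E_0$, and (4)
follows.

For an $R$-module $M$ and a $D^\gamma$-module $E$, consider the
adjunction maps
$$M\to H(\cB\otimes_RM),\qquad \cB\otimes_RH(E)\to E .$$
On a chart, the first maps $M$ isomorphically to $b\otimes M$, which is
the weight zero part of $\cB\otimes_RM=\bigoplus_ax^ab\otimes M$. The
second is the isomorphism $\cO\otimes_{\cO'}E_0\to E$ of
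Lemma~\ref{weight.l}. This proves the first assertion of (2).

For any Frobenius lifting $\tF$ we have $\cB=R_Xb_\tF$. So the second
adjunction map is an $R_X$-linear isomorphism
\begin{equation}\label{eta.e}
\cO\otimes_{\cO'}H(E)\xrightarrow{\ \sim\ }E,\qquad
f\otimes\phi\mapsto f\phi(b_\tF).
\end{equation}
Its inverse is the map $\eta_\tF$ of (3).

For (1), work on a chart. The elements $x^a\epsilon x^{-a'}$ of
$D^\gamma$ act on the basis $(x^ab)$ as the elementary matrices, so
$D^\gamma\to\cEnd_R(\cB)$ is surjective. A section of its kernel kills
the left module $\cB\otimes_RH(D^\gamma)\cong D^\gamma$, and so is
zero.

It remains to treat tensor products. By (\ref{eta.e}), the $R$-module
$E$ is locally a sum of $p^m$ copies of $H(E)$, so one is locally
nilpotent if and only if the other is. A section $\phi$ of $H(E)$ is
the same as a family of sections $\phi(b_\tF)$ of $E$ satisfying the
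relations (\ref{B.e}). On a tensor product $E_1\otimes E_2$ of locally
nilpotent objects, (\ref{comult.e}) shows that $\zeta_\tF$ acts as
$\zeta_\tF\otimes1+1\otimes\zeta_\tF$ and $\exp(h)$ as
$\exp(h)\otimes\exp(h)$. Hence the family
$\phi_1(b_\tF)\otimes\phi_2(b_\tF)$ again satisfies (\ref{B.e}). This
defines a natural map
$$H(E_1)\otimes_{\cO'}H(E_2)\to H(E_1\otimes_\cO E_2).$$
It is $R$-linear, since (\ref{comult.e}) gives the action on both
sides. Its formula is compatible with associativity, commutativity,
and the unit $H(\cO)=\cO'$. By (\ref{eta.e}), the faithfully flat
extension $\cO'\to\cO$ turns it locally into the identity of
$E_1\otimes E_2$, so it is an isomorphism. Since $\iota$ commutes with
(\ref{comult.e}), the functor $C=\iota^*H$ is a tensor equivalence.
\end{proof}

A connection or Higgs field has \emph{level at most $\ell$} if it is
killed by $\Sym^{\ell+1}T'$. Since
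$R/R_{\ge n}=\Sym T'/\Sym^{\ge n}T'$ for $n\le p$, and
(\ref{eta.e}) is $R$-linear, we obtain the following.

\begin{corollary}\label{level.c}
The algebra $D$ splits over the $(p-1)$st infinitesimal neighborhood of
the zero section of the cotangent bundle of $X'/S$. For $\ell<p$, the
functor $C$ is an equivalence between integrable connections and Higgs
modules of level at most $\ell$. \qed
\end{corollary}

\subsection{The torsor of liftings}\label{torsor.ss}

For each Frobenius lifting $\tF$, take over its domain a copy of the
vector bundle whose sheaf of sections is $\cO\otimes T'$. Let
$y_\tF=\sum y_i\xi_i$ be its tautological section. Glue these copies by
the translations
\begin{equation}\label{y.e}
y_\tF=y_\tG+(\tG-\tF).
\end{equation}
The result is an affine bundle $q\colon L\to X$, in which $\tF$ is the
section $y_\tF=0$. Adding $p$ times a derivation to $\tF^*$ gives
another lifting, so $L$ is the torsor of Frobenius liftings. Put
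$\cA=q_*\cO_L$; locally $\cA=\cO[y_1,\dots,y_m]$.

\begin{remark}\label{same.r}
The splitting module of~\cite{OV} is defined as
$\cHom_\cO(\cA,\cO)$. Let us check from the definitions that it is
$\cB$. The element $\xi^{[I]}$ acts on $\cA$ as the divided derivative
$(\partial/\partial y)^I/I!$, and on the dual as $(-1)^{|I|}$ times
the transpose. Let $v_\tF$ be evaluation at $\tF$. Then
$(-1)^{|I|}\xi^{[I]}v_\tF$ extracts the coefficient of $y^I$. So
$v_\tF$ is an $R_X$-basis of the dual, and
$v_{\tF+h}=\exp(-h)v_\tF$.

The crystalline connection on $L$ sends $\tF$ to the difference of its
two pullbacks to the first infinitesimal neighborhood of the diagonal
of $\tU$. This difference is $p^{-1}d\tF=\zeta_\tF$. The induced
connection on $\cA$ therefore satisfies the chain rule
$$d\bigl(f(\tF)\bigr)=(\nabla f)(\tF)+(\zeta_\tF f)(\tF),$$
which says that $\nabla v_\tF=-\zeta_\tF v_\tF$. These are the
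relations (\ref{B.e}), so $b_\tF\mapsto v_\tF$ is a horizontal
$R_X$-linear isomorphism. Thus $C$ is the functor of~\cite{OV}, signs
included.
\end{remark}

\section{De Rham and Higgs cohomology}\label{coh.s}

\subsection{The comparison maps}

Let $E$ be a module with integrable connection, filtered by horizontal
submodules
$$0=N_{-1}E\subseteq N_0E\subseteq\dots\subseteq N_{p-1}E=E$$
whose graded pieces have $p$-curvature zero. It is a
$D^\gamma$-module killed by $R_{\ge p}$, and
$\xi^{[I]}N_kE\subseteq N_{k-|I|}E$. Put $E'=C(E)$ and
$N_kE'=C(N_kE)$. We filter the de Rham complex
$\DR=E\otimes\Omega^\bullet$ and the Higgs complex
$E'\otimes\Omega'^\bullet$ through their coefficients. The
differential of the latter is $\sum_i\theta_i\otimes(\omega'_i\wedge{})$.

Both complexes map to the de Rham complex of the pullback of $E$ to
$L$,
$$K=E\otimes_\cO q_*\Omega^\bullet_{L/S}.$$
Let $N_kK$ be spanned locally by the sections
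$e\otimes y^I\omega\wedge dy_{j_1}\wedge\dots\wedge dy_{j_r}$ with
$\omega\in\Omega^\bullet$ and $e\in N_{k-|I|}E$. A change of $\tF$ and
of the basis of $T'$ replaces $y$ by $My+h$ and $dy$ by $M\,dy+dh$,
where $M$ has entries in $\cO'$ and $h$ in $\cO$. So $N_kK$ is a
well-defined subcomplex. Pullback of forms is a filtered map
$\beta\colon\DR\to K$.

For $\phi\in E'$, put
$$\zeta_L=\zeta_\tF+dy_\tF,\qquad
  \phi_L=\exp(-y_\tF)\,\phi(b_\tF)\in E\otimes\cA ;$$
the exponential acts here by a finite sum. Neither expression depends
on $\tF$, by Lemma~\ref{lift.l}(1), (\ref{B.e}), and (\ref{y.e}). View
$\zeta_L$ as a map $\Omega'^1\to q_*\Omega^1_{L/S}$, and define
$$\alpha\colon E'\otimes\Omega'^n\to K^n,\qquad
  \phi\otimes\omega'\mapsto\phi_L\cdot(\Lambda^n\zeta_L)(\omega').$$
On a chart, the forms $\zeta_L(\omega'_i)=\omega_i+dy_i$ are closed,
and
$$d\phi_L=-\zeta_L\phi_L=\sum_i(\theta_i\phi)_L\cdot\zeta_L(\omega'_i).$$
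Hence $\alpha$ is a map of complexes. It is filtered, because
$\xi^{[I]}$ lowers the filtration by $|I|$. Both $\alpha$ and $\beta$
are $\cO'$-linear and functorial in $E$.

\begin{remark}
The forms from $X$ and the forms $\zeta_L(\omega')$ generate
complementary summands of $q_*\Omega^1_{L/S}$. The resulting bigrading
makes $K$ the double complex of \cite[\S2.5]{OV}, with $\alpha$ and
$\beta$ as its two augmentations. We shall use instead the basis
$\omega_i,dy_i$, in which $K$ is a tensor product.
\end{remark}

\subsection{The comparison theorem}

For a complex $Q$ with an increasing filtration $N$, Deligne's
\emph{filtration d\'ecal\'ee} \cite[1.3]{De} consists of the
subcomplexes
$$N^\dec_kQ^n=N_{k-n}Q^n+d\bigl(N_{k-n+1}Q^{n-1}\bigr).$$
For a complex in nonnegative degrees, $N^\dec_{p-1}$ depends only on
$N_{p-1}$. So our assumption $N_{p-1}E=E$ loses nothing in the next
statement, which is \cite[Theorem~2.26(1)]{OV}.

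\begin{theorem}\label{DR.t}
For every $k<p$, the maps
$$N^\dec_k(E'\otimes\Omega'^\bullet)\xrightarrow{\ \alpha\ }N^\dec_kK
  \xleftarrow{\ \beta\ }N^\dec_k(E\otimes\Omega^\bullet)$$
are quasi-isomorphisms. They therefore define an isomorphism
$$N^\dec_{p-1}(E\otimes\Omega^\bullet)\cong
  N^\dec_{p-1}(E'\otimes\Omega'^\bullet)$$
in the filtered derived category of $\cO'$-modules.
\end{theorem}

The proof uses two elementary properties of $N^\dec$.

\begin{lemma}\label{dec.l}
Let $Q$ be a filtered complex of sheaves with $N_{-1}Q=0$.
\begin{enumerate}
\item If $\gr Q$ is acyclic, so is each $N^\dec_kQ$.
\item If $\gr Q$ has zero differential, then
$N^\dec_kQ^n=N_{k-n}Q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), each $N_jQ$ is acyclic by induction. A cocycle of
$N^\dec_kQ^n$ is locally $u+dv$, with $u\in N_{k-n}Q^n$ a cocycle and
$v\in N_{k-n+1}Q^{n-1}$. Locally $u=dw$ with $w\in N_{k-n}Q^{n-1}$,
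and then $w+v$ is a primitive in $N^\dec_kQ^{n-1}$. Statement (2)
follows from $dN_j\subseteq N_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DR.t}]
We may work on a chart. Let $P$ be the de Rham complex of
$\fp[y_1,\dots,y_m]$, filtered by the degree of the polynomial
coefficients. The $\partial_i$ preserve weights, and
Lemma~\ref{weight.l} applies to each $N_kE$. So we have decompositions
of filtered complexes
$$\DR=\bigoplus_a\DR_a,\qquad K=\bigoplus_a\DR_a\otimes_{\fp}P,$$
where $\DR_a=E_a\otimes_{\fp}\Lambda(\omega_1,\dots,\omega_m)$ has
differential $\sum_i(a_i-\xi_i)\otimes(\omega_i\wedge{})$.

The operators $\xi_i$ and the differential of $P$ lower the
filtration. Hence the differential of both $\gr\DR_a$ and
$\gr(\DR_a\otimes P)$ is exterior multiplication by the constant form
$\sum a_i\omega_i$. If $a\ne0$, these complexes are acyclic, and by
Lemma~\ref{dec.l}(1) the summands of weight $a$ contribute no
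cohomology to any $N^\dec_k$.

For $a=0$, write $P=\bigoplus_jP_j$ for the grading in which $y_i$ and
$dy_i$ both have degree one. Lemma~\ref{dec.l}(2) gives
$$N^\dec_k(\DR_0\otimes P)
  =\bigoplus_{j=0}^kN^\dec_{k-j}\DR_0\otimes P_j .$$
Contraction $\kappa$ with $\sum y_i\,\partial/\partial y_i$ satisfies
$d\kappa+\kappa d=j$ on $P_j$. So $P_j$ is contractible for $0<j<p$,
while $P_0=\fp$. This proves the assertion for $\beta$.

Let $\sigma\colon K\to\DR$ be the filtered map which sets $y_i$ and
$dy_i$ equal to zero. Since $\sigma\beta$ is the identity, $\sigma$ is
a quasi-isomorphism on $N^\dec_k$ for $k<p$. By
Theorem~\ref{cart.t}(4), $\sigma\alpha$ is a filtered isomorphism from
the Higgs complex onto the summand $\DR_0$. It is therefore a
quasi-isomorphism on $N^\dec_k$, and so is $\alpha$.
\end{proof}

\begin{corollary}
If $E$ is an integrable connection of level at most $\ell<p$, there is
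a natural isomorphism in the derived category of $\cO_{X'}$-modules
$$\tau_{<p-\ell}\,F_*(E\otimes\Omega^\bullet_{X/S})\cong
  \tau_{<p-\ell}\,(C(E)\otimes\Omega^\bullet_{X'/S}).$$
If $\ell+m<p$, the truncations may be omitted.
\end{corollary}

\begin{proof}
Let $N_kE$ be the submodule killed by $\Sym^{k+1}T'$. Then
$N_\ell E=E$ and $N_\ell E'=E'$. So on both sides $N^\dec_{p-1}$ is
the whole complex in degrees less than $p-\ell$, and has the same
truncation $\tau_{<p-\ell}$.
\end{proof}

\end{document}
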